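\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[compress]{cite}

\newcommand{\m}{\mathbf}
\newcommand{\h}{^{\rm H}}
\newcommand{\Th}{\boldsymbol{\Theta}}
\newcommand{\Ps}{\boldsymbol{\Psi}}
\newcommand{\La}{\boldsymbol{\Lambda}}
\newcommand{\Pj}{\boldsymbol{\Pi}}
\newcommand{\Hh}{\hat{\mathbf H}}
\newcommand{\MSE}{{\rm MSE}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{\textsl{\underline{#1:}}} }
\newcommand{\rem}[1]{\medskip\textbf{\textsl{Remark #1:}} }

\begin{document}

\title{A Short Optimality Proof for the MMSE Transceiver of Dual-Hop
Non-regenerative MIMO-OFDM Relay Systems With Channel Estimation Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, a short and self-contained proof is given for the closed-form
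transceiver that Xing, Ma, Wu and Ng obtained for amplify-and-forward (AF)
MIMO-OFDM relaying with channel estimation errors. Two squares are first
completed in the mean-square-error (MSE), which introduces one free matrix.
This matrix is then built from a Gram--Schmidt basis of the rows of the
forwarding matrix, and the resulting lower bound is exactly the water-filling
value. The case of equality identifies all optimal transceivers, and a
rescaling argument divides the power among the subcarriers. Correlated and
uncorrelated errors are both covered. No optimality conditions, matrix
derivatives, matrix inversion lemma or majorization theorems are used.
\end{abstract}

\section{Introduction}

An amplify-and-forward (AF) relay extends the range of a wireless link by
retransmitting a linear function of what it receives. When the link uses
multiple antennas and orthogonal frequency division multiplexing (MIMO-OFDM),
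two matrices must be chosen on every subcarrier: a forwarding matrix at the
relay and an equalizer at the destination. Minimizing the mean-square-error
(MSE) over both is a nonconvex problem.

For point-to-point links with known channels, the minimum is reached by
diagonalizing the channel and water-filling over its modes
\cite{Lee76,Sampath01,Palomar03}. Relay versions of this result appear in
\cite{Guan08,Rong09,Song10}, and point-to-point links with channel estimation
errors are treated in \cite{Ding09}. Xing, Ma, Wu and Ng \cite{Xing10} found
the optimal forwarding matrices and equalizers for a MIMO-OFDM relay with
estimation errors in both hops. Their theorem is the subject of this paper.

The known derivations follow two routes, which are reviewed in \cite{Xing16}.
The first solves the Karush-Kuhn-Tucker (KKT) conditions. These determine
neither how the modes are paired nor which modes are switched off, so
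\cite{Xing10} supplements them with the majorization theorem of
\cite{Palomar03}. The second route is the shortest one known to us. It
eliminates the equalizer, derives the diagonal structure from majorization or
from matrix-monotonic optimization, and then solves a scalar power allocation
problem \cite{Xing12,Xing15,Xing18}.

In this paper, structure, pairing and water-filling all come from a single
lower bound. The main observation is that, in a Gram--Schmidt basis, the
forwarding matrix is triangular, so that the $i$th basis direction reaches only
the $i$th channel mode and weaker ones. Together with one trace inequality,
whose short proof is included, this shows that no transceiver beats the closed
form. The theorem is obtained in full: the errors may be correlated, the
ranks and antenna numbers are arbitrary, and the closed form is shown to be
necessary as well as optimal.

Several ingredients are borrowed. The changes of variables are those of
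\cite{Xing10}, and the power identity (\ref{eq:Y}) is essentially
\cite[Lemma 2]{Xing15}. Completing squares with a free residual is the usual
duality of ridge regression. The trace inequality is von Neumann's
\cite{vonNeumann37}, and its equality case is treated in \cite{Theobald75}.
Rescaling an encoder against its decoder with their product fixed is used in
\cite{Johannesson12}. Closely related problems, solved by other arguments, are
weighted singular value thresholding \cite{Gaiffas11,Xie14} and its factorized
forms \cite{Iglesias20,Bao20}. What we contribute is the choice (\ref{eq:E}) of
the free matrix and the proof built on it, which we have not seen elsewhere.

Sections~\ref{sec:model} and \ref{sec:error} recall the signal and error
models, and Section~\ref{sec:problem} states the design problem.
Section~\ref{sec:solution} derives the theorem from three properties, which are
proved in the appendices. Section~\ref{sec:conclusions} concludes.

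Vectors and matrices are written in boldface, $\m Z\h$ is the conjugate
transpose of $\m Z$, and $a^+=\max\{a,0\}$. The Frobenius norm is $\|\m Z\|$
and the spectral norm is $\|\m Z\|_2$. Square roots of positive definite
matrices are Hermitian.

\section{System Model}
\label{sec:model}

The source has $N_S$ antennas and the destination has $M_D$. The relay receives
on $M_R$ antennas and transmits on $N_R$. On subcarrier $k=0,\dots,K-1$, the
relay and the destination observe
\begin{equation}
\m x_k=\m H_{sr,k}\m s_k+\m n_{1,k},\qquad
\m y_k=\m H_{rd,k}\m F_k\m x_k+\m n_{2,k},
\end{equation}
where $\m F_k$ is the forwarding matrix. The data $\m s_k$ have an arbitrary
covariance matrix $\m R_{\m s_k}$. The two noises have covariance matrices
$\sigma_1^2\m I$ and $\sigma^2\m I$, with $\sigma_1,\sigma>0$. Data and noises
are independent and have zero mean. The destination estimates $\m s_k$ by
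$\m G_k\m y_k$.

\section{Channel Estimation Error Model}
\label{sec:error}

Each channel is the sum of a known estimate and an error,
$\m H_{sr,k}=\Hh_{sr,k}+\Delta\m H_{sr,k}$ and
$\m H_{rd,k}=\Hh_{rd,k}+\Delta\m H_{rd,k}$. The two errors have zero mean and
are independent of each other, of the data and of the noises. For every
$\m R$ of matching size,
\begin{equation}
\mathbb E\{\Delta\m H_{sr,k}\m R\,\Delta\m H_{sr,k}\h\}=\Tr(\m R\Ps_{sr,k})\m I,
\qquad
\mathbb E\{\Delta\m H_{rd,k}\m R\,\Delta\m H_{rd,k}\h\}=\Tr(\m R\Ps_{rd,k})\m I.
\end{equation}
This is the model of \cite{Xing10}, where $\Ps_{sr,k}$ and $\Ps_{rd,k}$ are
computed from the training sequences. Here they may be any positive
semidefinite matrices. In particular, the covariance matrix of $\m x_k$ is
positive definite and equals
\begin{equation}
\m R_{\m x_k}=\Hh_{sr,k}\m R_{\m s_k}\Hh_{sr,k}\h
+\big(\Tr(\m R_{\m s_k}\Ps_{sr,k})+\sigma_1^2\big)\m I .
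\end{equation}

\section{Formulation of the Transceiver Design Problem}
\label{sec:problem}

Define
\begin{equation}
\label{eq:eta}
\m X_k=\m F_k\m R_{\m x_k}^{1/2},\qquad
\m B_k=\m R_{\m s_k}\Hh_{sr,k}\h\m R_{\m x_k}^{-1/2},\qquad
\eta_k=\sigma^2+\Tr(\m X_k\h\Ps_{rd,k}\m X_k).
\end{equation}
The relay spends the power $\|\m X_k\|^2$ on subcarrier $k$. Since
$\mathbb E\{\m y_k\m y_k\h\}=\Hh_{rd,k}\m X_k\m X_k\h\Hh_{rd,k}\h+\eta_k\m I$
and $\mathbb E\{\m y_k\m s_k\h\}=\Hh_{rd,k}\m X_k\m B_k\h$, the error
$\MSE_k=\mathbb E\{\|\m G_k\m y_k-\m s_k\|^2\}$ is
\begin{equation}
\label{eq:mse}
\MSE_k=\Tr\m R_{\m s_k}-2\,{\rm Re}\Tr(\m B_k\h\m G_k\Hh_{rd,k}\m X_k)
+\|\m G_k\Hh_{rd,k}\m X_k\|^2+\eta_k\|\m G_k\|^2 .
\end{equation}
For a total relay power $P_r>0$, the problem of \cite{Xing10} is
\begin{equation}
\label{eq:problem}
\min_{\m F_k,\m G_k}\ \sum_k\MSE_k\qquad{\rm s.t.}\qquad\sum_k\|\m X_k\|^2\le P_r .
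\end{equation}
Let $N_k=\min\{\rank\m B_k,\rank\Hh_{rd,k}\}$. If $N_k=0$, the cross term in
(\ref{eq:mse}) vanishes and $\m G_k=\m 0$ is optimal. We exclude the trivial
case in which this happens on every subcarrier.

\section{Derivation of the Closed-Form Solution for $\m G_k$'s and $\m F_k$'s}
\label{sec:solution}

Consider first one subcarrier with $N_k\ge1$ and a given budget
$\|\m X_k\|^2\le P$, where $P>0$. The index $k$ is omitted until Property~3. Put
\begin{equation}
\m M=P\Ps_{rd}+\sigma^2\m I,\qquad \Th=\Hh_{rd}\m M^{-1/2},\qquad
\m Y=\m M^{1/2}\m X .
\end{equation}
Then $\Hh_{rd}\m X=\Th\m Y$, and the definition of $\eta$ gives
\begin{equation}
\label{eq:Y}
\|\m Y\|^2=P\eta-\sigma^2(P-\|\m X\|^2)\le P\eta .
\end{equation}
Take an eigenvalue decomposition and a singular value decomposition
\begin{equation}
\label{eq:dec}
\Th\h\Th=\sum_i\theta_i^2\,\m u_i\m u_i\h,\qquad
\m B=\sum_it_i\,\m v_i\m w_i\h ,
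\end{equation}
with $\theta_1\ge\theta_2\ge\dots\ge0$ and $t_1\ge t_2\ge\dots\ge0$. Both
sequences are continued by zeros, and the $\m u_i$ and $\m w_i$ are completed to
orthonormal bases of $\mathbb C^{N_R}$ and $\mathbb C^{M_R}$. Define the water
level $\mu>0$ by
\begin{equation}
\label{eq:level}
d_i=\frac{\mu}{\theta_i},\qquad z_i=(t_i-d_i)^+,\qquad
\sum_{i\le N}\frac{z_i}{\theta_i}=\mu P,
\end{equation}
where $d_i=\infty$ if $\theta_i=0$. The last sum is continuous and
nonincreasing in $\mu$ and is positive at $\mu=0$, so there is exactly one such
$\mu$. The positive $z_i$ are $z_1,\dots,z_r$ for some $r$ with $1\le r\le N$.
We will show that the least MSE is
\begin{equation}
J(P)=\Tr\m R_{\m s}-\sum_iz_i^2-\mu^2P .
\end{equation}

For every $N_S\times M_R$ matrix $\m E$, we can write (\ref{eq:mse}) as
\begin{align}
\label{eq:squares}
\MSE={}&\Tr\m R_{\m s}-\|\m B-\m E\|^2-\frac1\eta\|\m E(\Th\m Y)\h\|^2
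\nonumber\\
&+\|\m G\Th\m Y-(\m B-\m E)\|^2+\frac1\eta\|\eta\m G-\m E(\Th\m Y)\h\|^2 .
\end{align}
Indeed, on expanding the two squares in the second line, the terms
$\pm2\,{\rm Re}\Tr(\m E\h\m G\Th\m Y)$ cancel. So it suffices to find, for each
$\m Y$, an $\m E$ that makes both subtracted terms small.

The $t_i$ decrease and the $d_i$ increase, so
$\min\{t_j,d_j\}\le\max\{t_i,d_i\}$ for all $i,j$. Hence the number
$\tau=\max_j\min\{t_j,d_j\}>0$ lies between $t_i$ and $d_i$ for every $i$. Clip
the two sequences at this level:
\begin{equation}
c_i=\max\{t_i,\tau\},\qquad \delta_i=\min\{d_i,\tau\}.
\end{equation}
The pair $(c_i,\delta_i)$ equals $(t_i,d_i)$ for $i\le r$ and $(\tau,\tau)$ for
$i>r$. In both cases $c_i-\delta_i=z_i$.

Now apply Gram--Schmidt to $\m Y\h\m u_1,\m Y\h\m u_2,\dots$, skipping dependent
vectors, and complete the result to an orthonormal basis
$\m q_1,\dots,\m q_{M_R}$. In this basis $\m Y$ is triangular:
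\begin{equation}
\label{eq:tri}
\m u_l\h\m Y\m q_i=0\qquad\text{for } l<i .
\end{equation}
Our choice of $\m E$ is
\begin{equation}
\label{eq:E}
\m E=\m B\m C^{-1}\m D,\qquad
\m C=\sum_{i\le M_R}c_i\,\m w_i\m w_i\h,\qquad
\m D=\sum_{i\le M_R}\delta_i\,\m q_i\m q_i\h .
\end{equation}

\stmt{Property 1} For every $\m F$ within the budget, the matrix (\ref{eq:E})
satisfies
\begin{equation}
\|\m E(\Th\m Y)\h\|^2\le\mu^2P\eta,\qquad \|\m B-\m E\|^2\le\sum_iz_i^2 .
\end{equation}
By (\ref{eq:squares}), therefore, $\MSE\ge J(P)$ for every $\m G$. The two
bounds are proved in Appendix~\ref{app:1}.

\stmt{Property 2} A pair $(\m F,\m G)$ within the budget has $\MSE=J(P)$ if and
only if, for some choice of the decompositions (\ref{eq:dec}),
\begin{equation}
\label{eq:YG}
\m Y=\sum_{i\le r}\sqrt{\frac{\eta z_i}{\mu\theta_i}}\;\m u_i\m w_i\h,\qquad
\m G=\sum_{i\le r}\sqrt{\frac{\mu z_i}{\eta\theta_i^3}}\;\m v_i\m u_i\h\Th\h ,
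\end{equation}
where $\eta>0$ is the constant that makes $\|\m X\|^2=P$. This constant agrees
with the $\eta$ of (\ref{eq:eta}), and $\eta\|\m G\|^2=\mu^2P$. The proof, in
Appendix~\ref{app:2}, reads off the case of equality in Property~1.

\medskip
The constants are easily made explicit. With
$\kappa_i=\m u_i\h\m M^{-1}\m u_i$, let
\begin{equation}
b_1=\sum_{i\le r}\frac{\kappa_it_i}{\theta_i},\qquad
b_2=\sum_{i\le r}\frac{\kappa_i}{\theta_i^2},\qquad
b_3=\sum_{i\le r}\frac{t_i}{\theta_i},\qquad
b_4=\sum_{i\le r}\frac1{\theta_i^2}.
\end{equation}
Then (\ref{eq:level}) reads $b_3-\mu b_4=\mu P$, and $\|\m X\|^2=P$ reads
$\eta(b_1-\mu b_2)=\mu P$. Define $\gamma=\sigma^2\|\m G\|^2/P$, which by
Property~2 equals $\sigma^2\mu^2/\eta$. Eliminating $\mu$ gives
\begin{equation}
\label{eq:etagamma}
\eta=\frac{b_3P}{Pb_1+b_1b_4-b_2b_3},\qquad
\gamma=\frac{\sigma^2b_3\,(Pb_1+b_1b_4-b_2b_3)}{(P+b_4)^2P}.
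\end{equation}
It remains to share the power among the subcarriers.

\stmt{Property 3} Problem (\ref{eq:problem}) has an optimal solution. For any
optimal solution, the powers $P_{r,k}=\|\m X_k\|^2$ sum to $P_r$, and there is
a $\rho>0$ such that
\begin{itemize}
\item if $P_{r,k}>0$, then $N_k\ge1$, $\MSE_k=J_k(P_{r,k})$ and $\gamma_k=\rho$;
\item if $P_{r,k}=0$, then $\m F_k=\m 0$, $\m G_k=\m 0$ and
$\|\m B_k\|_2^2\,\|\Hh_{rd,k}\|_2^2\le\rho\sigma^2$.
\end{itemize}
This follows in Appendix~\ref{app:3} from rescaling $\m F_k$ against $\m G_k$.

\medskip
To state the result as in \cite{Xing10}, let $\m U_{\Th_k}$, $\m U_{\m T_k}$
and $\m V_{\m T_k}$ have as columns the first $N_k$ vectors $\m u_i$, $\m w_i$
and $\m v_i$ of subcarrier $k$, taken at $P=P_{r,k}$. Let
$\La_{\Th_k}=\diag[\theta_1^2,\dots,\theta_{N_k}^2]$ and
$\La_{\m T_k}=\diag[t_1,\dots,t_{N_k}]$. Substituting
$\mu=\sqrt{\gamma\eta}/\sigma$ in (\ref{eq:YG}) and using Properties 1--3, we
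obtain the theorem.

\stmt{Summary} Problem (\ref{eq:problem}) has an optimal solution. In every
optimal solution $\sum_kP_{r,k}=P_r$, and $\m F_k$ and $\m G_k$ vanish when
$P_{r,k}=0$. When $P_{r,k}>0$, for some choice of the decompositions
(\ref{eq:dec}),
\begin{align}
\m F_k&=(P_{r,k}\Ps_{rd,k}+\sigma^2\m I)^{-1/2}\,\m U_{\Th_k}\La_{\m F_k}
\m U_{\m T_k}\h\m R_{\m x_k}^{-1/2},\label{eq:F}\\
\m G_k&=\m V_{\m T_k}\La_{\m G_k}\m U_{\Th_k}\h
(P_{r,k}\Ps_{rd,k}+\sigma^2\m I)^{-1/2}\,\Hh_{rd,k}\h,\\
\La_{\m F_k}&=\bigg[\bigg(\sqrt{\frac{\sigma^2\eta_k}{\gamma_k}}\,
\La_{\Th_k}^{-1/2}\La_{\m T_k}-\eta_k\La_{\Th_k}^{-1}\bigg)^{\!+}\bigg]^{1/2},\\
\La_{\m G_k}&=\bigg[\bigg(\sqrt{\frac{\gamma_k}{\eta_k\sigma^2}}\,
\La_{\Th_k}^{-1/2}\La_{\m T_k}-\frac{\gamma_k}{\sigma^2}\La_{\Th_k}^{-1}
\bigg)^{\!+}\bigg]^{1/2}\La_{\Th_k}^{-1/2}.\label{eq:LG}
\end{align}
Here $\eta_k$ and $\gamma_k$ are given by (\ref{eq:etagamma}), and $\gamma_k$
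is the same on all subcarriers that receive power. Conversely, if $N_k\ge1$,
then for any $P_{r,k}>0$ and any choice of the decompositions,
(\ref{eq:F})--(\ref{eq:LG}) globally minimize $\MSE_k$ under the budget
$P_{r,k}$.

\rem{1} The second route described in the Introduction has six steps:
substituting the optimal equalizer and applying the matrix inversion lemma;
showing that the power constraint is active; a trace inequality for the right
singular vectors of $\m Y$; a Schur-concavity or Pareto argument for its left
singular vectors; a scalar water-filling problem; and substituting back to find
the equalizer. Here the trace inequality is kept, and the identity
(\ref{eq:squares}) with the triangular form (\ref{eq:tri}) does the work of the
other five. That route does have wider scope, since it also handles objectives
other than the MSE.

\rem{2} The uniqueness asserted in \cite{Xing10} holds up to the choice of the
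decompositions. This freedom cannot be removed, since
$(e^{j\phi}\m F_k,e^{-j\phi}\m G_k)$ has the same MSE as $(\m F_k,\m G_k)$.
Also, (\ref{eq:etagamma}) does not define $\gamma_k$ at $P_{r,k}=0$. On such a
subcarrier the inequality in Property~3 replaces the condition $\gamma_k=\rho$.

\subsection{Uncorrelated Estimation Errors}
\label{sec:white}

Suppose that $\Ps_{rd,k}=\psi_k\m I$ for all $k$, and let
$h_{1,k}\ge h_{2,k}\ge\cdots$ be the singular values of $\Hh_{rd,k}$. Consider
an optimal solution. If $P_{r,k}>0$, then $\eta_k=\psi_kP_{r,k}+\sigma^2$,
$\theta_{i,k}=h_{i,k}/\sqrt{\eta_k}$ and $\mu_k=\sqrt{\rho\eta_k}/\sigma$, so
(\ref{eq:level}) becomes
\begin{equation}
\label{eq:fixed}
P_{r,k}=\sum_{i\le N_k}\bigg(\frac{\sigma t_{i,k}}{\sqrt\rho\,h_{i,k}}
-\frac{\psi_kP_{r,k}+\sigma^2}{h_{i,k}^2}\bigg)^{\!+}.
\end{equation}
By the inequality in Property~3, this also holds if $P_{r,k}=0$.

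The right side of (\ref{eq:fixed}) is nonincreasing in $P_{r,k}$, so each
$\rho$ determines one $P_{r,k}\ge0$. This value is nonincreasing in $\rho$, and
strictly decreasing while it is positive. Hence (\ref{eq:fixed}) and
$\sum_kP_{r,k}=P_r$ have at most one solution, and Property~3 supplies one.
The optimal allocation is therefore unique, and (\ref{eq:F})--(\ref{eq:LG}) at
these powers solve (\ref{eq:problem}). Let $\alpha_k=\sum t_{i,k}/h_{i,k}$ and
$\beta_k=\sum h_{i,k}^{-2}$, both sums running over the positive terms of
(\ref{eq:fixed}). Solving (\ref{eq:fixed}) and summing over $k$ gives the
allocation of \cite[Section V-A]{Xing10}:
\begin{equation}
P_{r,k}=\frac{\sigma\alpha_k/\sqrt\rho-\sigma^2\beta_k}{1+\psi_k\beta_k},
\qquad
\rho=\sigma^2\bigg(\sum_k\frac{\alpha_k}{1+\psi_k\beta_k}\bigg)^{\!2}\bigg/
\bigg(P_r+\sum_k\frac{\sigma^2\beta_k}{1+\psi_k\beta_k}\bigg)^{\!2}.
\end{equation}

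\subsection{Correlated Estimation Errors}

For general $\Ps_{rd,k}$, the Summary holds as stated. The optimal allocations
are the minimizers of $\sum_kJ_k(P_{r,k})$ subject to $P_{r,k}\ge0$ and
$\sum_kP_{r,k}=P_r$, where $J_k=\Tr\m R_{\m s_k}$ if $P_{r,k}=0$ or $N_k=0$. As
in \cite{Xing10}, one can replace $\Ps_{rd,k}$ by $\|\Ps_{rd,k}\|_2\m I$. This
can only increase $\eta_k$, so Section~\ref{sec:white} then minimizes an upper
bound on the total MSE.

Equality of the $\gamma_k$ is necessary, but for correlated errors it is not
sufficient. Take two identical subcarriers with $N_S=1$, $\sigma=1$,
$\Hh_{rd}=\diag[\sqrt3,\sqrt2]$, $\Ps_{rd}=\diag[2,1]$ and $P_r=2$. Then
(\ref{eq:level}) gives $\mu=t_1\theta_1/(1+P\theta_1^2)$, and
\[
\Tr\m R_{\m s}-J(P)=\frac{t_1^2P\theta_1^2}{1+P\theta_1^2},\qquad
\theta_1^2=\max\Big\{\frac3{2P+1},\frac2{P+1}\Big\}.
\]
Using the same design with $P=1$ on both subcarriers makes $\gamma_0=\gamma_1$
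and lowers the total MSE by $t_1^2$. The powers $4/5$ and $6/5$ lower it by
$(\frac{12}{25}+\frac{12}{23})t_1^2=\frac{576}{575}t_1^2$, which is more.

\section{Conclusions}
\label{sec:conclusions}

The closed-form AF MIMO-OFDM transceiver of \cite{Xing10} was derived from one
identity for the MSE and a Gram--Schmidt choice of the free matrix in it. The
same inequality gave the minimum and all minimizers on each subcarrier. A
rescaling argument gave the conditions on the power allocation, which determine
it completely when the estimation errors are uncorrelated.

\appendices

\section{Proof of Property 1}
\label{app:1}

Let $\m A=\m B\m C^{-1}$, so that $\m E=\m A\m D$ and
$\m B-\m E=\m A(\m C-\m D)$. The singular values $t_i/c_i$ of $\m A$ are at most
one. Thus $\|\m A\m V\|\le\|\m V\|$ for every $\m V$, with equality only if
$\m A\h\m A\m V=\m V$.

For $l\ge i$ we have $\theta_l\delta_i\le\theta_i\delta_i\le\mu$. By
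(\ref{eq:tri}) and (\ref{eq:Y}),
\begin{equation}
\label{eq:b1}
\|\m E(\Th\m Y)\h\|^2\le\|\Th\m Y\m D\|^2
=\sum_{l\ge i}\theta_l^2\delta_i^2\,|\m u_l\h\m Y\m q_i|^2
\le\mu^2\|\m Y\|^2\le\mu^2P\eta .
\end{equation}

The matrices $\m S=\m C-\tau\m I$ and $\m S'=\tau\m I-\m D$ have the nonnegative,
nonincreasing eigenvalues $a_i=c_i-\tau$ and $a_i'=\tau-\delta_i$. Let $\Pj_x$
be the orthogonal projection onto the span of the eigenvectors of $\m S$ with
eigenvalue above $x$, so that $\m S=\int_0^\infty\Pj_x\,dx$. Define $\Pj'_y$ in
the same way for $\m S'$. The trace of a product of two orthogonal projections
is at most the smaller rank, so
\begin{equation}
\label{eq:trace}
\Tr(\m S\m S')=\int_0^\infty\!\!\int_0^\infty\Tr(\Pj_x\Pj'_y)\,dx\,dy
\le\int_0^\infty\!\!\int_0^\infty\#\{i:a_i>x,\ a_i'>y\}\,dx\,dy
=\sum_ia_ia_i' .
\end{equation}
Since $\m C-\m D=\m S+\m S'$ and $a_i+a_i'=z_i$, it follows that
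\begin{equation}
\label{eq:b2}
\|\m B-\m E\|^2\le\|\m S+\m S'\|^2\le\sum_i(a_i+a_i')^2=\sum_iz_i^2 .
\end{equation}

\section{Proof of Property 2}
\label{app:2}

\emph{Sufficiency.} Let $\m Y$ and $\m G$ be given by (\ref{eq:YG}), with $\eta$
the normalizing constant. By (\ref{eq:level}), $\|\m Y\|^2=P\eta$ and
$\eta\|\m G\|^2=\mu^2P$. As $\|\m X\|^2=P$, comparison with (\ref{eq:Y}) shows
that $\eta$ is the quantity in (\ref{eq:eta}). Moreover,
$\m G\Th\m Y=\sum_{i\le r}z_i\m v_i\m w_i\h$, and
$\sum_it_iz_i=\sum_iz_i^2+\mu^2P$ by (\ref{eq:level}). So (\ref{eq:mse}) gives
\[
\MSE=\Tr\m R_{\m s}-2\sum_it_iz_i+\sum_iz_i^2+\mu^2P=J(P).
\]

\emph{Necessity.} Suppose that $\MSE=J(P)$. Then the last two squares in
(\ref{eq:squares}) vanish:
\begin{equation}
\label{eq:zero}
\m G\Th\m Y=\m A(\m C-\m D),\qquad \eta\m G=\m A\m D\m Y\h\Th\h .
\end{equation}
Also, every inequality in (\ref{eq:b1})--(\ref{eq:b2}) is an equality. This has
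four consequences.
\begin{enumerate}
\item[(a)] $\|\m X\|^2=P$, by (\ref{eq:Y}).
\item[(b)] $\m A\h\m A$ fixes the columns of $\m C-\m D$ and of
$\m D\m Y\h\Th\h$.
\item[(c)] $\theta_l\delta_i=\mu$ whenever $\m u_l\h\m Y\m q_i\ne0$. That is,
$\Th\h\Th\m Y\m D^2=\mu^2\m Y$.
\item[(d)] There is an orthonormal basis $\tilde{\m w}_i$ with
$\m C\tilde{\m w}_i=c_i\tilde{\m w}_i$ and
$\m D\tilde{\m w}_i=\delta_i\tilde{\m w}_i$.
\end{enumerate}
To see (d), note that the integrands in (\ref{eq:trace}) are step functions and
must agree for all $x,y\ge0$. The trace of $\Pj_x\Pj'_y$ equals the smaller rank
only if one range contains the other. So all these ranges form a chain, and we
take an orthonormal basis in which each of them is spanned by an initial
segment.

Substitute the second equation of (\ref{eq:zero}) into the first and multiply
on the left by $\m A\h$. By (b), we get
$\m D\m Y\h\Th\h\Th\m Y=\eta(\m C-\m D)$. Multiplying on the right by $\m D^2$
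and using (c) and (d),
\[
\m Y\h\m Y=\frac{\eta}{\mu^2}\,\m D^{-1}(\m C-\m D)\m D^2
=\sum_{i\le r}\frac{\eta z_i}{\mu\theta_i}\,\tilde{\m w}_i\tilde{\m w}_i\h .
\]
Hence
$\m Y=\sum_{i\le r}\sqrt{\eta z_i/(\mu\theta_i)}\,\tilde{\m u}_i\tilde{\m w}_i\h$
for some orthonormal vectors $\tilde{\m u}_i$.

Let $i\le r$. Applying (c) to $\tilde{\m w}_i$ gives
$\Th\h\Th\tilde{\m u}_i=\theta_i^2\tilde{\m u}_i$. By (b),
$\m A\h\m A\tilde{\m w}_i=\tilde{\m w}_i$. So the vectors
$\tilde{\m v}_i=\m A\tilde{\m w}_i$ are orthonormal, and $\m B=\m A\m C$ gives
$\m B\tilde{\m w}_i=t_i\tilde{\m v}_i$ and
$\m B\h\tilde{\m v}_i=t_i\tilde{\m w}_i$. The vectors
$\tilde{\m u}_i,\tilde{\m v}_i,\tilde{\m w}_i$ can therefore serve as the first
$r$ vectors in (\ref{eq:dec}). With this choice $\m Y$ has the form
(\ref{eq:YG}), the second equation of (\ref{eq:zero}) gives the stated $\m G$,
and (a) is the normalization.

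\section{Proof of Property 3}
\label{app:3}

By (\ref{eq:mse}),
$\MSE_k\ge\Tr\m R_{\m s_k}-\|\m B_k\|^2+\sigma^2\|\m G_k\|^2$, while
$\m G_k=\m 0$ gives $\Tr\m R_{\m s_k}$. So we may restrict to
$\|\m G_k\|\le\|\m B_k\|/\sigma$, and a minimum exists by compactness.

Fix an optimal solution, and let $\mathcal K$ be the set of $k$ with
$\MSE_k<\Tr\m R_{\m s_k}$. It is nonempty by Property~2. For $k\in\mathcal K$
the cross term in (\ref{eq:mse}) is nonzero, so $N_k\ge1$, $P_{r,k}>0$ and
$\gamma_k=\sigma^2\|\m G_k\|^2/P_{r,k}>0$. Optimality and Properties 1 and 2
give $\MSE_k=J_k(P_{r,k})$.

Setting $\m F_k$ and $\m G_k$ to zero outside $\mathcal K$ does not increase
the MSE. For $k\in\mathcal K$, replace $(\m F_k,\m G_k)$ by
$(\lambda_k\m F_k,\m G_k/\lambda_k)$ with $\lambda_k>0$, so that the power
becomes $Q_k=\lambda_k^2P_{r,k}$. The only part of (\ref{eq:mse}) that changes
is $\sigma^2\|\m G_k\|^2$, which becomes $\gamma_kP_{r,k}^2/Q_k$. For
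$\sum_{\mathcal K}Q_k\le P_r$, the Cauchy--Schwarz inequality gives
\[
\sum_{k\in\mathcal K}\frac{\gamma_kP_{r,k}^2}{Q_k}\ge
\frac1{P_r}\Big(\sum_{k\in\mathcal K}\sqrt{\gamma_k}\,P_{r,k}\Big)^2 ,
\]
with equality exactly when the $Q_k$ are proportional to
$\sqrt{\gamma_k}P_{r,k}$ and sum to $P_r$. By optimality, $Q_k=P_{r,k}$ must be
this minimizer. Thus $\gamma_k$ has a common value $\rho$ on $\mathcal K$, and
$\sum_{\mathcal K}P_{r,k}=P_r$. Outside $\mathcal K$ no power is left, so
$\m F_k=\m 0$, and then optimality forces $\m G_k=\m 0$.

Finally, let $k\notin\mathcal K$. The claimed inequality is trivial if $N_k=0$,
so assume $N_k\ge1$. Rescaling all subcarriers in $\mathcal K$ with
$\lambda^2=1-\varepsilon/P_r$ frees the power $\varepsilon$ and raises the MSE
by $\rho\varepsilon/(1-\varepsilon/P_r)$. Spending this power on subcarrier $k$
lowers the MSE by at least $\mu^2\varepsilon$, by Property~2, and
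(\ref{eq:level}) gives $\mu\ge t_1\theta_1/(1+\varepsilon\theta_1^2)$. As
$\varepsilon\to0$, we have $\theta_1\to\|\Hh_{rd,k}\|_2/\sigma$. Since
$t_1=\|\m B_k\|_2$, optimality requires
$\|\m B_k\|_2^2\,\|\Hh_{rd,k}\|_2^2/\sigma^2\le\rho$.

\end{document}
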